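\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}[2]{\mathbb{D}\!\left(#1\middle\|#2\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the Scope of the Square-Root Law\\ in Covert Quantum Sensing}
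\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how reliably one of finitely many quantum channels can be identified from $n$ parallel uses, with an arbitrarily entangled probe, when the state of a warden must stay within relative entropy $\delta$ of its idle state. The error exponent is known to have order $\sqrt{n\delta}$ for classical-quantum channels, while unitary channels can be identified without error. We give a necessary and sufficient single-letter condition for each of these two behaviors, valid for all finite-dimensional channels. The second condition determines the exact number of parallel uses needed to distinguish any two channels perfectly, a problem left open by Duan, Guo, Li, and Li. Between the two extremes, entanglement can beat the square-root law by a power of $n$. When an unknown unitary is followed by a lossless channel shared with the warden, the exponent has order $(n^2\delta)^{1/3}$. A family of qutrit channels realizes every order $n^a$ with $1/2\le a\le 1$.
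\end{abstract}

\section{Introduction}
\label{sec:introduction}
An active sensor betrays its presence through the signals it emits. Covert sensing asks how much can be learned when those signals must remain hidden in the noise of a warden. As in covert communication~\cite{Bash2013}, the usual answer is a square-root law: only about $\sqrt n$ excitations can be hidden in $n$ channel uses, and performance is proportional to this budget. The law has been established for optical phase estimation~\cite{Bash2017} and for classical sequential testing~\cite{Chang2023}, and it underlies recent work on covert target detection~\cite{Tham2023,Tan2026}. Entanglement is known to improve the constants in such problems~\cite{Tham2023,Hao2022} and to gain a logarithmic factor in covert communication~\cite{Gagatsos2020}.

Tahmasbi and Bloch~\cite{TB} formulated covert sensing as the discrimination of finitely many arbitrary quantum channels with an entangled probe, and solved two special cases. For classical-quantum (cq) channels, the error probability is $\exp(-\Theta(\sqrt{n\delta}))$ at covertness level $\delta$. For unitary channels, it is zero already at $\delta=O(1/n)$. These results raise three questions. Which channels obey the square-root law? Which channels can be identified without error? Can anything happen in between?

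The second question is open even without a warden. Ac\'in~\cite{Acin2001} showed that finitely many parallel uses distinguish any two unitary channels. For adaptive strategies, Duan, Feng, and Ying~\cite{DFY} characterized perfect distinguishability, and Yu and Zhou~\cite{YuZhou} proved that otherwise the error decays at most exponentially. Parallel strategies are strictly weaker, because they cannot reach zero error when a certain operator subspace contains a positive definite element~\cite{HHLW}. Duan, Guo, Li, and Li~\cite{DGLL} showed that this is the only obstacle when the subspace is one-dimensional or closed under adjoints, but not in general. They also conjectured the number of uses for a two-dimensional family. In~\cite{LLMP}, the necessity part of that conjecture was proved, as was the sufficiency part for up to ten uses. The recent strong converse for channel discrimination~\cite{GJL,SS} concerns asymmetric errors and does not address these questions.

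We answer all three questions in the model of~\cite{TB}. Specifically, i)~we give a necessary and sufficient condition for the square-root law; ii)~we determine the least number of parallel uses that distinguishes any two channels without error, and show that the error of a pair without a warden is either $e^{-\Theta(n)}$, $e^{-\Theta(n\log n)}$, or eventually zero; iii)~we show that unitary targets obey a \emph{two-thirds law} once the disturbance caused by the warden's tap is included; iv)~we exhibit qutrit channels with every exponent order from $\sqrt n$ to $n$. In the last two results, the warden does limit the probe to $O(\sqrt n)$ excitations on average and zero error is impossible. The gain comes entirely from entanglement across channel uses. Our asymptotic results identify orders of growth and not leading constants, and we do not list all the intermediate orders that can occur.

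The proofs represent a probe by a polynomial with nonnegative coefficients that must be small on a convex set of matrices. Converses then follow from estimates of harmonic measure. The constructions use P\'olya's theorem on positive forms~\cite{HLP} and a duality argument from the theory of approximate degree~\cite{NS,Spalek}. The related commutative question of when an ideal contains a polynomial with positive coefficients was studied in~\cite{ET}.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} describes the model. The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The appendices contain the proofs of the lemmas.

\section{Notation}
\label{sec:notation}
Hilbert spaces are finite-dimensional and logarithms are natural. The set of operators on $A$ is $\calL(A)$, and $\one$ is the identity. For $X\in\calL(A)$, we write $\re X\eqdef(X+X^\dagger)/2$ and $\im X\eqdef(X-X^\dagger)/(2i)$. The operator and trace norms are $\|X\|$ and $\|X\|_1$, and $X$ is a \emph{contraction} if $\|X\|\le1$. We write $X\succeq0$ and $X\succ0$ for positive semidefinite and positive definite operators. The \emph{numerical range} of $X$ is $\{\bra vX\ket v:\|v\|=1\}$.

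The fidelity is $F(\rho,\sigma)\eqdef\|\sqrt\rho\sqrt\sigma\|_1^2$ and the relative entropy is $\D\rho\sigma\eqdef\tr\rho(\log\rho-\log\sigma)$. The adjoint of a channel $\calE$ is $\calE^\dagger$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. The symbols $O$, $\Omega$, and $\Theta(\cdot)$ refer to $n\to\infty$.

\section{Problem formulation}
\label{sec:problem}
An unknown parameter $\theta$ belongs to a finite set $\Theta$ with at least two elements. It selects a channel $\calN_\theta:\calL(A)\to\calL(B)$ that returns to the sensor, Alice, and a channel $\calE_\theta:\calL(A)\to\calL(W)$ that leads to the warden, Willie. The channels $\calN_\theta$ are pairwise distinct. A unit vector $\ket0\in A$ is Alice's idle input. We set $\omega_\theta\eqdef\calE_\theta(\kb0)$ and $Q\eqdef\one-\kb0$, and we let $N\eqdef\sum_{t=1}^nQ_t$ count the excitations in $A^n$.

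A strategy consists of a pure probe $\phi_{RA^n}$, with marginal $\tau$ on $A^n$, and a measurement $\{\Gamma_\theta\}$ on $RB^n$. Its error and its covertness are
\begin{align}
\max_\theta\big(1-\tr\Gamma_\theta(\mathrm{id}_R\otimes\calN_\theta^{\otimes n})(\phi)\big)
\qquad\text{and}\qquad
\max_\theta\D{\calE_\theta^{\otimes n}(\tau)}{\omega_\theta^{\otimes n}}.
\end{align}
Let $\epsilon(n,\delta)$ be the least error of a strategy with covertness at most $\delta$. We study the exponent
\begin{align}
L(n,\delta)\eqdef-\log\epsilon(n,\delta)\in[0,\infty].
\end{align}
Given a sequence $\{\delta_n\}$, we write $k_n\eqdef\sqrt{n\delta_n}$. The sequence is \emph{admissible} if it is bounded and $k_n/\log n\to\infty$. Every positive constant sequence is admissible.

We make two assumptions on Willie's channels throughout.
\begin{enumerate}
\item $\supp\calE_\theta(\rho)\subset\supp\omega_\theta$ for all $\theta$ and all states $\rho$. No single observation then proves that Alice is active.
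\item There are $\theta\in\Theta$ and $\kappa>0$ such that $\tr\rho Q\le\kappa\|\calE_\theta(\rho)-\omega_\theta\|_1$ for all states $\rho$. Alice then cannot hide excitations for free.
\end{enumerate}
The first is the support assumption of~\cite{TB}. The second follows from the assumptions of either converse in~\cite{TB}.

\begin{definition}
Let $V_\theta:A\to B\otimes E$ be Stinespring isometries of the channels $\calN_\theta$. For $\theta\ne\theta'$, the \emph{overlap set} is
\begin{align}
\calB_{\theta\theta'}\eqdef\{V_\theta^\dagger(\one_B\otimes X)V_{\theta'}:X\in\calL(E),\ \|X\|\le1\},
\end{align}
and $\calS_{\theta\theta'}$ is its linear span. We drop the subscripts when the pair is clear.
\end{definition}
The set $\calB$ is a compact convex set of contractions and is invariant under multiplication by phases. In terms of Kraus operators, $\calS_{\theta\theta'}=\mathrm{span}\{K_{\theta,i}^\dagger K_{\theta',j}\}$, which is the subspace studied in~\cite{DFY,DGLL}. We write $g_{00}\eqdef\bra0g\ket0$ for $g\in\calL(A)$.

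\section{Main results}
\label{sec:main}
\subsection{Channels that obey the square-root law}
\begin{definition}
For a subspace $A_0\subset A$ that contains $\ket0$, let
\begin{align}
\calF_{\theta\theta'}(A_0)\eqdef\{g\in\calB_{\theta\theta'}:gv=v\text{ for all }v\in A_0\}.
\end{align}
The pair $(\theta,\theta')$ is \emph{obstructed} if, for some such $A_0$, the affine hull of $\calF_{\theta\theta'}(A_0)$ contains an operator $\one_{A_0}\oplus h$ with $0\prec h\prec\one$ on $A_0^\perp$.
\end{definition}

\begin{theorem}
\label{th:srl}
Let $\{\delta_n\}$ be admissible. If some pair is obstructed, then $L(n,\delta_n)=\Theta(\sqrt{n\delta_n})$. If no pair is obstructed, then $L(n,\delta_n)/\sqrt{n\delta_n}\to\infty$.
\end{theorem}

The proof inspects a single chain of at most $\dim A$ subspaces, and the test for each is a semidefinite feasibility problem. The next lemma describes the affine hull explicitly.

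\begin{lemma}
\label{lm:face}
If $\calF_{\theta\theta'}(A_0)$ is nonempty, it is the image of the unit ball of a complex normed space under a complex affine map, and its elements have the form $\one_{A_0}\oplus u$. The directions of its affine hull are spanned by the products $K^\dagger K'$, where $K$ and $K'$ vanish on $A_0$ and are linear combinations of the Kraus operators of $\calN_\theta$ and $\calN_{\theta'}$, respectively.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:face}.
\end{proof}

\begin{remark}
By Uhlmann's theorem, $\calF(\mathbb C\ket0)$ is nonempty exactly when $\calN_\theta(\kb0)=\calN_{\theta'}(\kb0)$. Suppose that this holds. If both Choi matrices have full rank, the affine hull is $1\oplus\calL(\ket0^\perp)$, so the square-root law holds however entangled the probe is. If both channels are cq and no letter has orthogonal outputs, then $\kb0+\lambda Q\in\calB$ for small $\lambda>0$. This recovers the order in~\cite[Th.~1]{TB}.
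\end{remark}

\subsection{Channels that can be identified without error}
\begin{theorem}
\label{th:zero}
For any two channels and any $m\ge1$, the following are equivalent.
\begin{enumerate}
\item The channels can be distinguished without error from $m$ parallel uses.
\item No $g\in\calS$ has its numerical range in the sector $\{z\ne0:|\arg z|<\pi/(2m)\}$.
\item There are $R_+,R_-\succeq0$, not both zero, such that a probe with marginal proportional to $R_+^{\otimes m}+R_-^{\otimes m}$ gives zero error.
\end{enumerate}
If every pair in $\Theta$ satisfies these conditions for some $m$, then $\epsilon(n,C/n)=0$ for some $C$ and all large $n$. Otherwise, $\epsilon(n,\delta)>0$ for all $n$ and $\delta$.
\end{theorem}

The least number of parallel uses is therefore $\lceil\pi/\varphi\rceil$, where $\varphi$ is the infimum over $g\in\calS$ of the angle that the numerical range of $g$ subtends at the origin. This angle is taken to be $\pi$ if the numerical range contains the origin. The formula was known for unitary channels~\cite{Acin2001} and for $\dim\calS=1$~\cite{DGLL}, and the latter case already shows that 1) implies 2). The new part is the reverse implication.

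\begin{remark}
Let $\calS$ be spanned by $\mathrm{diag}(1,e^{i\beta},0)$ and $\mathrm{diag}(0,1,e^{i\beta})$, with $\beta\in[\pi/2,\pi]$. The diagonal of any $Y$ that annihilates $\calS$ is a multiple of $(e^{-i(\pi-\beta)},1,e^{i(\pi-\beta)})$. The dual form~\eqref{eq:dual} of condition 2) thus shows that $m$ uses suffice if and only if $\beta\ge\pi/2+\pi/(2m)$. This is the conjecture of~\cite{DGLL} studied in~\cite{LLMP}.
\end{remark}

The presence of a positive definite element in $\calS$ turns out to characterize a different property, namely the finiteness of the parallel error rate.

\begin{theorem}
\label{th:tri}
Let $\epsilon(n)$ be the least error for two distinct channels and $n$ parallel uses, with no covertness constraint. If $\calS$ contains a positive definite operator, then $-\log\epsilon(n)=\Theta(n)$. Otherwise, either $\epsilon(n)=0$ for all large $n$, or $-\log\epsilon(n)=\Theta(n\log n)$.
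\end{theorem}
The last case occurs for $\beta=\pi/2$ in the preceding remark. By~\cite{YuZhou}, it has no counterpart for adaptive strategies.

\subsection{Channels in between: polynomial gains from entanglement}
\subsubsection{The two-thirds law}
In the unitary model of~\cite{TB}, the probe returns to Alice undisturbed although Willie receives information about it. We now include the disturbance, and nothing else. Let $\{U_\theta\}$ be distinct unitaries on $A$ that fix $\ket0$, and let $V:A\to B\otimes W$ be an isometry. Set $V_\theta\eqdef VU_\theta$ and
\begin{align}
\label{eq:tap}
\calN_\theta(\rho)\eqdef\tr_WV_\theta\rho V_\theta^\dagger,\qquad\calE_\theta(\rho)\eqdef\tr_BV_\theta\rho V_\theta^\dagger .
\end{align}
Besides the assumptions of Section~\ref{sec:problem}, we require that for some $\theta\neq\theta'$ the spectral projections of $U_\theta^\dagger U_{\theta'}$ lie in the range of $\calE_\theta^\dagger$.

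All three assumptions hold when $\calE_\theta$ is injective as a linear map and $\omega_\theta\succ0$. They also hold for qubit phase gates and the weak measurement $V\ket x=\sum_w\sqrt{P(w|x)}\ket{x,w}_B\ket w_W$, where $P$ is a binary symmetric channel with crossover probability in $(0,1/2)$.

\begin{theorem}
\label{th:twothirds}
For the channels in~\eqref{eq:tap} and every admissible $\{\delta_n\}$,
\begin{align}
L(n,\delta_n)=\Theta\big(n^{2/3}\delta_n^{1/3}\big).
\end{align}
\end{theorem}

\subsubsection{A continuum of laws}
Let $A$ have orthonormal basis $\ket0,\ket+,\ket-$, and let $Z\eqdef\kb+-\kb-$. For $\eta\in(0,1)$, $\alpha\in(0,\pi/3)$, and $\theta\in\{0,1\}$, define $\calN_\theta(\rho)\eqdef\sum_{j=0}^1K_{\theta,j}\rho K_{\theta,j}^\dagger\otimes\kb j$ with
\begin{align}
\label{eq:qutrit}
K_{\theta,0}\eqdef\kb0+\sqrt\eta\,e^{i\theta\alpha Z}Q,\qquad K_{\theta,1}\eqdef\sqrt{1-\eta}\,e^{-i\theta\alpha Z}Q .
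\end{align}
An excitation triggers a click with probability $1-\eta$, and the click reverses the sense in which the excitation is rotated. Willie's channels may be any that satisfy Section~\ref{sec:problem}. For instance, he may observe the click through a binary symmetric channel as above, in which case $\calN_\theta$ and $\calE_\theta$ are the marginals of one broadcast channel.

\begin{theorem}
\label{th:continuum}
Let $\gamma\eqdef\pi/(\pi-2\alpha)$. For the channels in~\eqref{eq:qutrit} and every admissible $\{\delta_n\}$,
\begin{align}
L(n,\delta_n)=\begin{cases}
\Theta\big(\sqrt{n\delta_n}\big)&\text{if }2\eta\cos\alpha<1,\\
\Theta\big(\min\{n,(n\delta_n)^{\gamma/2}\}\big)&\text{if }2\eta\cos\alpha=1,\\
\Theta(n)&\text{if }2\eta\cos\alpha>1.
\end{cases}
\end{align}
In the last case, the order $n$ is already attained with covertness $O(1/n)$.
\end{theorem}
Since $\gamma$ ranges over $(1,3)$, every order $n^a$ with $1/2\le a\le1$ occurs at fixed $\delta$.

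\begin{remark}
The gains in Theorems~\ref{th:twothirds} and~\ref{th:continuum} require entanglement across channel uses. In both models, some pair has equal idle outputs and cannot be distinguished perfectly in one use. For one use with input marginal $\rho$ and any reference, the root fidelity is then at least a constant $c$. It is also at least $|\tr\rho g|\ge1-2\tr\rho Q$ for $g\in\calF(\mathbb C\ket0)$, and hence at least $e^{-C\tr\rho Q}$. By Jensen's inequality and Lemma~\ref{lm:converse} below, a randomly chosen product probe has exponent $O(\sqrt{n\delta_n})$.
\end{remark}

\section{Proofs}
\label{sec:proofs}
\subsection{Probes and polynomials}
All our converses start from the following bounds.

\begin{lemma}
\label{lm:converse}
A strategy with marginal $\tau$, error $\epsilon$, and covertness $\delta$ satisfies $\tr\tau N\le\kappa\sqrt{2n\delta}$. It also satisfies $|\tr\tau g^{\otimes n}|\le2\sqrt\epsilon$ for all $\theta\ne\theta'$ and all $g\in\calB_{\theta\theta'}$.
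\end{lemma}
\begin{proof}
See Appendix~\ref{app:tools}.
\end{proof}

For achievability, let $\calP$ be the class of series, in a contraction $g$ on $A$, of the form
\begin{align}
p(g)=\sum_{j\in\mathbb N^r}a_j\prod_{i=1}^r(\tr\rho_ig)^{j_i},\qquad a_j\ge0,\quad\sum_ja_j(1+|j|)<\infty .
\end{align}
Here $\rho_1,\dots,\rho_r$ are any finitely many states and $|j|\eqdef\sum_ij_i$ is the degree of a term. The class is closed under sums and products, and $|p(g)|\le p(\one)$. We call $p$ \emph{normalized} if $p(\one)=1$. For $p\neq0$, let $\mu_t(p)\eqdef\sum_ja_j|j|^t/p(\one)$. Under products, $\mu_1$ is additive and $\sqrt{\mu_2}$ is subadditive.

If $p$ has degree at most $n$, let $p^{[n]}$ be obtained by multiplying each term by $g_{00}^{n-|j|}$. It is homogeneous of degree $n$ and bounded by $p(\one)$ on contractions. Moreover, $(pq)^{[n+n']}=p^{[n]}q^{[n']}$.

\begin{lemma}
\label{lm:achv}
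There is a constant $\chi$ with the following property. For every normalized $p\in\calP$ of degree at most $n$, some strategy has covertness at most $\chi\mu_2(p)/n$ and error at most
\begin{align}
|\Theta|^2(n+1)^{(\dim E)^2}\max_{\theta\ne\theta'}\max_{g\in\calB_{\theta\theta'}}|p^{[n]}(g)| .
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:tools}.
\end{proof}
The prefactor costs $O(\log n)$ in the exponent, which is negligible in every application below.

We use the following observation twice. Suppose that $f,q,v,v'\in\calP$, with $q,v\neq0$, satisfy $f+qv=qv'$ on a set $\calK$ of contractions. By telescoping, the element
\begin{align}
\label{eq:telescope}
p_D\eqdef f\sum_{j=0}^{D-1}v^j(v')^{D-1-j}+qv^D\in\calP
\qquad\text{satisfies}\qquad
\sup_{\calK}\frac{|p_D|}{p_D(\one)}\le\Big(\frac{v'(\one)}{v(\one)}\Big)^D,
\end{align}
because $p_D=q(v')^D$ on $\calK$ and $p_D(\one)\ge q(\one)v(\one)^D$.

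We also use the following separation theorem~\cite[Th.~11.2]{Rockafellar}. If a nonempty relatively open convex set does not meet a nonempty affine set, then some real affine function is strictly positive on the first and zero on the second.

\subsection{Achievability proof of Theorem~\ref{th:srl}}
Let $\rho$ be maximally mixed. By Uhlmann's theorem, $\max_{g\in\calB}|\tr\rho g|$ is the root fidelity of two distinct Choi states, and so is less than one. Lemma~\ref{lm:achv} with $p=(\tr\rho g)^{\lfloor ck_n\rfloor}$ gives $L(n,\delta_n)=\Omega(k_n)$ for every family of channels.

Assume from now on that no pair is obstructed. We say that a set $\calK$ of contractions \emph{admits rate} $M$ if some normalized $p\in\calP$ with $\mu_1(p)>0$ satisfies $\sup_\calK|p|<e^{-M\mu_1(p)}$. The empty set admits every rate. We record two properties.
\begin{enumerate}
\item If $\calK$ admits rate $M$, so does a neighborhood of $\calK$ in the set of contractions, and $p$ can be taken to be a polynomial. Indeed, the normalized truncations of $p$ converge uniformly, their means converge, and each is uniformly continuous.
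\item If $r$ sets admit rate $M$, through $p_1,\dots,p_r$, then their union admits rate $M/(2r)$. To see this, take $T\eqdef\max_i\mu_1(p_i)$ and the product $\prod_ip_i^{\lceil T/\mu_1(p_i)\rceil}$.
\end{enumerate}
The key fact is that a single linear relation of the right sign forces arbitrarily large rates.

\begin{lemma}
\label{lm:relation}
Let $w,m_1,m_2\in\calP$ have degree at most one, let $y(g)=\tr\rho g$ for a state $\rho$, and let $b\ge0$. Suppose that
\begin{align}
\label{eq:relation}
w+b(1-y)+i(m_1-m_2)=0
\end{align}
on a set $\calK$ of contractions. Then $\calK$ admits every rate if (a)~$w\ne0$, or (b)~$w=0$, $b>0$, and $\inf_\calK\re(1-y)>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:relation}.
\end{proof}

\paragraph{Step 1} Fix a pair. We show by descending induction on $\dim A_0$ that every $\calF(A_0)$ admits every rate. We may assume that $\calF(A_0)$ is nonempty. Then $A_0\ne A$, because the two channels are distinct.

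The affine hull of $\calF(A_0)$ does not meet the relatively open convex set $\mathcal O\eqdef\{\one_{A_0}\oplus h:0\prec h\prec\one\}$. Hence there is a function $\ell(g)=\tr Yg+\ell_0$, with $Y\in\calL(A_0^\perp)$, whose real part is zero on the hull and positive on $\mathcal O$. The hull is a complex affine space by Lemma~\ref{lm:face}, so $\ell$ is an imaginary constant on it. We adjust $\ell_0$ so that this constant is zero.

Write $\re Y=Y_+-Y_-$ with $Y_\pm\succeq0$ of orthogonal supports. The infimum of $\re\ell$ over $\mathcal O$ is $c_1\eqdef\re\ell_0-\tr Y_-$, so $c_1\ge0$. Let $w\eqdef c_1+\tr Y_+g$, and write $Y_-=b\rho$ with $\rho$ a state supported in $A_0^\perp$. Write $\im\ell_0+\tr(\im Y)g$ as a difference $m_1-m_2$ of elements of $\calP$ of degree at most one. The equation $\ell=0$ is then~\eqref{eq:relation}. Since $\re\ell>0$ on $\mathcal O$, $w$ and $b$ are not both zero.

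If $w\ne0$, Lemma~\ref{lm:relation}(a) applies. Suppose that $w=0$ and fix $M$. A contraction with $y(g)=1$ fixes $\supp\rho$ pointwise, so
\begin{align}
\{g\in\calF(A_0):y(g)=1\}=\calF(A_0\oplus\supp\rho).
\end{align}
By induction and property 1), an open neighborhood of this set admits rate $M$. The rest of $\calF(A_0)$ is compact, and on it $|y|\le1$ and $y\ne1$. It therefore admits rate $M$ by Lemma~\ref{lm:relation}(b). By property 2), $\calF(A_0)$ admits rate $M/4$. Since $M$ is arbitrary, the induction is complete.

\paragraph{Step 2} Fix $M$. By Step 1, the union over all pairs of the sets $\calF(\mathbb C\ket0)=\{g\in\calB:g_{00}=1\}$ admits rate $M$, through a polynomial $p$ of some degree $d$ and mean $\mu$. The sets $\calB$ are compact and invariant under phases. Hence there is $\xi>0$ such that $|p^{[d]}(g)|\le e^{-M\mu}$ whenever $g$ lies in one of them and $|g_{00}|\ge1-\xi$.

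Let $r\eqdef\lfloor k_n/(\mu\sqrt{2\chi})\rfloor$. For large $n$, we have $rd\le n/2$ and $\mu_2(p^r)\le r^2\mu^2+rd^2\le k_n^2/\chi$. On every $\calB$,
\begin{align}
|(p^r)^{[n]}(g)|=|g_{00}|^{n-rd}\,|p^{[d]}(g)|^r\le\max\{(1-\xi)^{n/2},e^{-M\mu r}\}.
\end{align}
Since $k_n=O(\sqrt n)$, Lemma~\ref{lm:achv} gives $\liminf_nL(n,\delta_n)/k_n\ge M/\sqrt{2\chi}$. This holds for every $M$.

\subsection{Converse proof of Theorem~\ref{th:srl}}
Consider an obstructed pair, with $g_1=\one_{A_0}\oplus h$ in the affine hull of $\calF(A_0)$. Let $g_0$ be the image of the center of the ball in Lemma~\ref{lm:face}, and let $g(z)\eqdef g_0+z(g_1-g_0)$. For small $r\in(0,1)$, we have $g(z)\in\calB$ when $|z|\le r$. Since $g(z)=\one_{A_0}\oplus u(z)$ and $\|u(1)\|<1$, we may also assume that $g(z)$ is a contraction when $|z-1|\le r$. By convexity, $g(z)$ is a contraction on the convex hull $H$ of these two discs.

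Take a strategy with error $\epsilon$ and covertness at most $\delta_n$, and let $f(z)\eqdef\tr\tau g(z)^{\otimes n}$. Then $|f|\le1$ on $H$, and $|f|\le2\sqrt\epsilon$ for $|z|\le r/2$ by Lemma~\ref{lm:converse}. Let $\beta>0$ be the harmonic measure of the circle $|z|=r/2$, seen from $1$, in the part of $H$ outside this circle. The two-constants theorem~\cite{Ransford} gives $f(1)\le(2\sqrt\epsilon)^\beta$.

Let $\lambda$ be the least eigenvalue of $h$. Then $g_1\succeq\kb0+\lambda Q$, so Jensen's inequality and Lemma~\ref{lm:converse} give
\begin{align}
\label{eq:jensen}
f(1)\ge\tr\tau\lambda^N\ge\lambda^{\tr\tau N}\ge\lambda^{\sqrt2\kappa k_n}.
\end{align}
Hence $L(n,\delta_n)=O(k_n)$.

\subsection{Proof of Theorem~\ref{th:zero}}
Clearly 3) implies 1). Suppose that 2) fails for some $g$. Then $a\eqdef(\re g)^{1/2}$ is invertible and $g=a(\one+iH)a$, where $H$ is Hermitian and the eigenvalues of $\one+iH$ have arguments less than $\pi/(2m)$ in modulus. The normal operator $(\one+iH)^{\otimes m}$ thus has positive definite real part, and so does $g^{\otimes m}$. No state is orthogonal to $g^{\otimes m}$, so 1) fails by Lemma~\ref{lm:converse}.

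Now let $\vartheta\eqdef\pi/2-\pi/(2m)$. Condition 2) says that the real subspace of pairs $(\re e^{i\vartheta}g,\re e^{-i\vartheta}g)$, $g\in\calS$, contains no pair of positive definite operators. Equivalently, this subspace is orthogonal to a nonzero pair $R_+,R_-\succeq0$. Because $\calS$ is a complex subspace, orthogonality means that
\begin{align}
\label{eq:dual}
\tr\big(e^{i\vartheta}R_++e^{-i\vartheta}R_-\big)g=0\qquad\text{for all }g\in\calS .
\end{align}
Thus $\tr R_-g=e^{-i\pi/m}\tr R_+g$ on $\calS$, and $R_+^{\otimes m}+R_-^{\otimes m}$ annihilates every product $g_1\otimes\dots\otimes g_m$ of elements of $\calS$. These products span all the operators $(V_\theta^{\otimes m})^\dagger(\one\otimes X)V_{\theta'}^{\otimes m}$ with $X\in\calL(E^m)$. By Uhlmann's theorem, the two outputs have fidelity zero, which proves 3).

Suppose that every pair satisfies 2) for some $m$. The product over all pairs of $(\tr R_+g)^m+(\tr R_-g)^m$ is then a fixed homogeneous element of $\calP$ that vanishes on every $\calB$. After normalization, Lemma~\ref{lm:achv} gives zero error with covertness $O(1/n)$. If instead some pair violates 2) for all $m$, that pair is never distinguished without error.

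\subsection{Proof of Theorem~\ref{th:tri}}
With $\rho$ maximally mixed, $p=(\tr\rho g)^n$ gives $-\log\epsilon(n)=\Omega(n)$. If $\calS$ contains a positive definite operator, then some $g\in\calB$ satisfies $g\succeq\lambda\one$ with $\lambda>0$, and Lemma~\ref{lm:converse} gives $2\sqrt{\epsilon(n)}\ge\lambda^n$.

Suppose that $\calS$ contains no positive definite operator. Separation gives an operator $Y$ that annihilates $\calS$ and satisfies $0\ne\re Y\succeq0$. Hence $w+i(m_1-m_2)=0$ on $\calS$, for nonzero $w,m_1,m_2\in\calP$ that are homogeneous of degree one. In particular, $w^2+(m_1-m_2)^2=0$ on $\calS$. For $D\ge2$, let
\begin{align}
q\eqdef\sum_{j=1}^{D-1}\sin\frac{\pi j}{D}\,m_1^{j-1}m_2^{D-1-j},\qquad f\eqdef\sin\frac\pi D\,(m_1^D+m_2^D),\qquad\lambda\eqdef2-2\cos\frac\pi D .
\end{align}
Comparing coefficients shows that $f=q\,((m_1-m_2)^2+\lambda m_1m_2)$. Therefore $f+qw^2=\lambda qm_1m_2$ on $\calS$. Apply~\eqref{eq:telescope} with $v=w^2$, $v'=\lambda m_1m_2$, and $D=\lfloor n/3\rfloor$. The result is homogeneous of degree $3D-2\le n$, and after normalization it is at most $(C/D^2)^D$ on $\calB$. Lemma~\ref{lm:achv} gives $-\log\epsilon(n)=\Omega(n\log n)$.

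Finally, suppose that $\epsilon(n)>0$ for all $n$. By Theorem~\ref{th:zero}, the function
\begin{align}
\psi(t)\eqdef\max\{\lambda_{\min}(\re g):g\in\calB,\ -t\re g\preceq\im g\preceq t\re g\}
\end{align}
is positive for $t>0$. It is semialgebraic, and semialgebraic functions of one variable grow at most polynomially~\cite[Sec.~2.6]{BCR}. Hence $\psi(1/n)\ge n^{-C}$ for large $n$. Write a maximizer for $t=1/n$ as $a(\one+iH)a$ with $\|H\|\le1/n$. The eigenvalues of $(\one+iH)^{\otimes n}$ have modulus at least one and argument in $[-1,1]$. Thus $\re g^{\otimes n}\succeq\cos(1)\,n^{-Cn}\one$, and Lemma~\ref{lm:converse} gives $-\log\epsilon(n)=O(n\log n)$.

\subsection{Proof of Theorem~\ref{th:twothirds}}
Here the environment is $W$, and $\omega\eqdef\omega_\theta$ does not depend on $\theta$. For a pair with $U\eqdef U_\theta^\dagger U_{\theta'}$, we have $\calB=\{\calE_\theta^\dagger(X)U:\|X\|\le1\}$.

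\paragraph{Achievability} We need a distribution with bounded second moment whose generating function has a zero of high order on the unit circle.

\begin{lemma}
\label{lm:moments}
Let $|u|=1$ and $u\ne1$. There is an integer $a$ such that, for every $m\ge1$, some random variable $J$ with values in $\{0,\dots,am^2\}$ satisfies $\EE J^2\le a^2$ and $\EE[u^JJ^j]=0$ for $j=0,\dots,m$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:moments}.
\end{proof}
If $eam|v|\le1/2$, the generating function $G(z)\eqdef\EE z^J$ satisfies
\begin{align}
\label{eq:flat}
|G(ue^v)|\le\sum_{j>m}\frac{(am^2|v|)^j}{j!}\le\sum_{j>m}(eam|v|)^j\le2^{-m}.
\end{align}
Let $r\eqdef\lfloor ck_n\rfloor$ and $m\eqdef\lfloor(n/r)^{1/3}\rfloor$. For each pair, choose a unit eigenvector $\ket1$ of $U$ with eigenvalue $u\ne1$, and let $G$ be the corresponding generating function. Let $p$ be the product over all pairs of $G(\bra1g\ket1)^r$. Then $\mu_2(p)\le Cr^2$, so the covertness is at most $\delta_n$ if $c$ is small. The degree of $p$ is at most $Crm^2\le Cn/m$, which is at most $n/2$ for large $n$.

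Fix a pair and $g=\calE_\theta^\dagger(X)U\in\calB$. After multiplication by a phase, $g_{00}=\tr\omega X=1-\xi$ with $\xi\in[0,1]$. Let $\omega'\eqdef\calE_\theta(\kb1)$, so that $\bra1g\ket1=u\tr\omega'X$. The support assumption gives $\omega'\preceq C\omega$, and therefore
\begin{align}
|1-\tr\omega'X|^2\le\tr\omega'(\one-X)^\dagger(\one-X)\le C\tr\omega(2\one-X-X^\dagger)=2C\xi .
\end{align}
Let $c'$ be a small constant. If $\xi\le c'/m^2$, then $\bra1g\ket1/g_{00}=ue^v$ with $eam|v|\le1/2$, and~\eqref{eq:flat} gives $|p^{[n]}(g)|\le2^{-mr}$. Otherwise, $|p^{[n]}(g)|\le(1-\xi)^{n/2}\le e^{-c'n/(2m^2)}$. Both $mr$ and $n/m^2$ have order $(nk_n^2)^{1/3}=(n^2\delta_n)^{1/3}$, and Lemma~\ref{lm:achv} concludes.

\paragraph{Converse} Take the pair in the additional assumption, and write $U=\sum_ju_j\Pi_j$ with $\Pi_j=\calE_\theta^\dagger(O_j)$ and $O_j$ Hermitian. If $u_j=1$, let $b_j(z)\eqdef1$. Otherwise, let $b_j$ be the automorphism of the unit disc with $b_j(0)=1/2$ and $b_j(1)=u_j$. Set $g(z)\eqdef\sum_jb_j(z)\Pi_j$ and $f(z)\eqdef\tr\tau g(z)^{\otimes n}$. Then $|f|\le1$ on the disc. Since $g(0)\succeq\kb0+Q/2$, we have $f(0)\ge e^{-Ck_n}$ as in~\eqref{eq:jensen}.

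On the unit circle, $g(e^{it})=\calE_\theta^\dagger(X_t)U$ with $X_t\eqdef\one+\sum_j(b_j(e^{it})/u_j-1)O_j$. Because $|b_j(e^{it})|=1$, we have $X_t=\one+itH+O(t^2)$ for a Hermitian $H$, so that $\|X_t\|\le1+Ct^2$ for $|t|\le1$. Let $\Lambda>0$ be such that $2\sqrt\epsilon\le e^{-\Lambda}$. Lemma~\ref{lm:converse} gives $|f(e^{it})|\le e^{-\Lambda+Cnt^2}$. This is at most $e^{-\Lambda/2}$ for $|t|\le t_0\eqdef\min\{1,\sqrt{\Lambda/(2Cn)}\}$. By subharmonicity,
\begin{align}
-Ck_n\le\log f(0)\le\frac1{2\pi}\int_{-\pi}^\pi\log|f(e^{it})|\,dt\le-\frac{t_0\Lambda}{2\pi}.
\end{align}
Hence $\Lambda=O(k_n+(nk_n^2)^{1/3})=O((n^2\delta_n)^{1/3})$, which proves the converse.

\subsection{Proof of Theorem~\ref{th:continuum}}
Let $h\eqdef2\eta\cos\alpha$. The set $\calB$ consists of the operators $x_0K_{0,0}^\dagger K_{1,0}+x_1K_{0,1}^\dagger K_{1,1}$ with $|x_0|,|x_1|\le1$. Those with $x_0=1$ form $\calF\eqdef\calF(\mathbb C\ket0)$. They are the operators
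\begin{align}
g(s)\eqdef\mathrm{diag}(1,u_+,u_-),\qquad u_\pm=h-se^{\mp i\alpha},
\end{align}
with $|s-\eta|\le1-\eta$. The affine hull contains $g(0)=\mathrm{diag}(1,h,h)\succ0$. The case $h<1$ thus follows from Theorem~\ref{th:srl}, and $L(n,\delta_n)=O(n)$ always holds by Theorem~\ref{th:tri}.

A homogeneous polynomial in $(x_0,x_1)$ attains its maximum modulus on $|x_0|=|x_1|=1$. Hence $\max_\calB|p^{[n]}|=\max_\calF|p|$. We build $p$ from the variables $u_\pm=\bra\pm g\ket\pm$. Let $\sigma\eqdef\pi/(2\alpha)>3/2$, so that $1/\sigma+1/\gamma=1$.

\paragraph{Achievability for $h>1$} The series $(h-u_+)^{-\sigma}+(h-u_-)^{-\sigma}$ has nonnegative coefficients that decay exponentially. On $\calF$, the numbers $h-u_\pm$ lie in the right half-plane, have equal moduli, and have arguments that differ by $2\alpha=\pi/\sigma$. The series therefore vanishes on $\calF$. Its normalized truncation at degree $n$ has $\mu_2=O(1)$ and is $O(e^{-cn})$ on $\calF$. Lemma~\ref{lm:achv} gives exponent $\Omega(n)$ with covertness $O(1/n)$.

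\paragraph{Achievability for $h=1$} Here $\eta>1/2$, so $s\ne0$ and $u_\pm\ne1$ on $\calF$. By compactness, $\re(se^{\mp i\alpha})=1-\re u_\pm\ge c_0>0$ on $\calF$. It follows that $\re(s\zeta)\ge c_0|\zeta|$ whenever $|\arg\zeta|\le\alpha$. Let $k\eqdef ck_n$ and
\begin{align}
\label{eq:poisson}
p\eqdef\int_0^\infty\Big(\frac{\sin x}x\Big)^4\Big(e^{kx^{1/\sigma}(u_+-1)}+e^{kx^{1/\sigma}(u_--1)}\Big)dx .
\end{align}
This is a mixture of Poisson generating functions. It belongs to $\calP$, $p(\one)$ is an absolute constant, and $\mu_2(p)\le Ck^2$. On $\calF$,
\begin{align}
p=\frac1i\int_{-i\infty}^{i\infty}\Big(\frac{\sinh v}v\Big)^4e^{-skv^{1/\sigma}}\,dv .
\end{align}
The integrand is analytic for $\re v>0$, continuous up to the imaginary axis, and $O(|v|^{-4})$ in vertical strips. We move the contour to $\re v=T\eqdef(c_0k/5)^\gamma$, which is at least one for large $n$. This gives $|p|\le2\exp(4T-c_0kT^{1/\sigma})=2e^{-T}$.

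To obtain a polynomial, first remove from~\eqref{eq:poisson} the values of $x$ with $kx^{1/\sigma}>n/6$. This changes $p$ on $\calF$ by $O(e^{-c_0n/6})$. Then remove the terms of degree above $n$. By the Poisson tail bound, their coefficients sum to $O(2^{-n})$. The remaining coefficients sum to at least a constant, owing to the part $x\le1$. After normalization, we still have $\mu_2\le Ck^2$. For small $c$, Lemma~\ref{lm:achv} gives $L(n,\delta_n)=\Omega(\min\{n,k_n^\gamma\})$.

\paragraph{Converse for $h=1$} The function $f(s)\eqdef\tr\tau g(s)^{\otimes n}$ is bounded by one on the lens $H\eqdef\{s:|s-e^{i\alpha}|<1,\ |s-e^{-i\alpha}|<1\}$. The lens contains $\eta$ and has corners of angle $\pi-2\alpha$ at $0$ and $2\cos\alpha$. Hence $v(s)\eqdef(s/(2\cos\alpha-s))^\gamma$ maps it conformally onto the right half-plane, and its Green function with pole $\eta$ is
\begin{align}
G(s)=\log\left|\frac{v(s)+v(\eta)}{v(s)-v(\eta)}\right| .
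\end{align}
In particular, $G(s)\ge cs^\gamma$ for small $s>0$. Choose $G_0$ such that $G(s)\ge G_0$ implies $g(s)\in\calF$. If $2\sqrt\epsilon\le e^{-\Lambda}$ with $\Lambda>0$, Lemma~\ref{lm:converse} and the maximum principle give $\log|f|\le-\Lambda G/G_0$ wherever $G<G_0$.

For $s\in H$, each diagonal entry of $g(s)^{\otimes n}$ is a product with one factor $u_\pm$ per excitation, where $|u_\pm|\le1$ and $|1-u_\pm|=|s|$. Thus $|1-f(s)|\le|s|\tr\tau N$. At $s_0\eqdef1/(2\sqrt2\kappa k_n)$, we obtain $|f(s_0)|\ge1/2$. Therefore $\Lambda\le Cs_0^{-\gamma}=O(k_n^\gamma)$.

\appendices
\section{Proof of Lemma~\ref{lm:face}}
\label{app:face}
Let $X$ be a contraction on $E$. By the equality case of the Cauchy--Schwarz inequality, $V_\theta^\dagger(\one\otimes X)V_{\theta'}$ fixes $A_0$ pointwise if and only if $(\one\otimes X)V_{\theta'}v=V_\theta v$ for all $v\in A_0$. Let $\Pi$ project onto $A_0$, and let $E_0$ and $E_0'$ be the supports of $\tr_BV_\theta\Pi V_\theta^\dagger$ and $\tr_BV_{\theta'}\Pi V_{\theta'}^\dagger$. If the condition can be met, it says exactly that $X$ restricts on $E_0'$ to one particular isometry $X_0$ onto $E_0$.

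A contraction that is isometric on a subspace maps the orthogonal complement of that subspace into the orthogonal complement of its image. The solutions are therefore $X=X_0\oplus X'$, where $X'$ is any contraction from $(E_0')^\perp$ to $E_0^\perp$. The same fact gives the form $\one_{A_0}\oplus u$. Finally, $X'=\ket e\bra{e'}$ contributes $K^\dagger K'$ with $K=(\one\otimes\bra e)V_\theta$ and $K'=(\one\otimes\bra{e'})V_{\theta'}$. These operators vanish on $A_0$ exactly when $e\perp E_0$ and $e'\perp E_0'$.

\section{Proof of Lemmas~\ref{lm:converse} and~\ref{lm:achv}}
\label{app:tools}
Let $F_{\theta\theta'}$ be the fidelity between Alice's outputs for two parameters. Uhlmann's theorem~\cite{Watrous} gives
\begin{align}
\label{eq:uhlmann}
\sqrt{F_{\theta\theta'}}=\|T\|_1,\qquad T\eqdef\tr_{B^n}V_{\theta'}^{\otimes n}\tau(V_\theta^{\otimes n})^\dagger .
\end{align}
Moreover, $\tr TX^{\otimes n}=\tr\tau g^{\otimes n}$ for $g=V_\theta^\dagger(\one\otimes X)V_{\theta'}$.

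\paragraph{Proof of Lemma~\ref{lm:converse}} The Helstrom and Fuchs--van de Graaf bounds~\cite{Watrous} give $\epsilon\ge(1-\sqrt{1-F_{\theta\theta'}})/2\ge F_{\theta\theta'}/4$. Together with~\eqref{eq:uhlmann}, this proves the second claim. For the first, we argue as in~\cite{TB}. Take $\theta$ as in the second assumption of Section~\ref{sec:problem}, and let $\tau_t$ be the marginals of $\tau$. Subadditivity of entropy and Pinsker's inequality give
\begin{align}
\delta\ge\sum_{t=1}^n\D{\calE_\theta(\tau_t)}{\omega_\theta}\ge\sum_{t=1}^n\frac{(\tr\tau_tQ)^2}{2\kappa^2}\ge\frac{(\tr\tau N)^2}{2\kappa^2n}.
\end{align}

\paragraph{Proof of Lemma~\ref{lm:achv}} Let $\tau_j$ be obtained by placing $j_i$ copies of each $\rho_i$ and $n-|j|$ copies of $\kb0$ in uniformly random order. Alice uses a purification of $\tau\eqdef\sum_ja_j\tau_j$. Then $\tr\tau g^{\otimes n}=p^{[n]}(g)$.

We bound the covertness with the pulse-position estimate used in~\cite{TB}. Fix $\theta$ and restrict $W$ to the support of $\omega\eqdef\omega_\theta$. Let $\bar\omega$ consist of one output state $\omega'$ at a uniformly random position among $b$ positions, with $\omega$ elsewhere. Then
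\begin{align}
\D{\bar\omega}{\omega^{\otimes b}}\le\log\tr\bar\omega^2(\omega^{-1})^{\otimes b}=\log\Big(1+\frac{\tr\omega'^2\omega^{-1}-1}b\Big)\le\frac{\|\omega^{-1}\|}b .
\end{align}
For $|j|\ge1$, the state $\tau_j$ is the average over permutations of a product of $|j|$ blocks of length $b=\lfloor n/|j|\rfloor$, each with one pulse at a random position, padded with idle inputs. By convexity, the relative entropy for $\tau$ is at most $2\|\omega^{-1}\|\mu_2(p)/n$. We take $\chi\eqdef2\max_\theta\|\omega_\theta^{-1}\|$.

We bound the error by a symmetry reduction in the spirit of~\cite{CKR}. The operator $T$ commutes with permutations. By Schur--Weyl duality, $T=\bigoplus_\lambda T_\lambda\otimes\one_{m_\lambda}$, where the $T_\lambda$ act on inequivalent irreducible representations of the unitary group of $E$. Their dimensions $d_\lambda$ satisfy $\sum_\lambda d_\lambda^2=\dim\mathrm{Sym}^n(\calL(E))\le(n+1)^{(\dim E)^2}$. Schur orthogonality for the Haar measure gives $\int|\tr TX^{\otimes n}|^2dX=\sum_\lambda m_\lambda^2\|T_\lambda\|_2^2/d_\lambda$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. By the Cauchy--Schwarz inequality,
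\begin{align}
\|T\|_1\le\sum_\lambda m_\lambda\sqrt{d_\lambda}\,\|T_\lambda\|_2\le\Big(\sum_\lambda d_\lambda^2\Big)^{1/2}\max_{g\in\calB_{\theta\theta'}}|p^{[n]}(g)| .
\end{align}
Finally, the pretty good measurement for equiprobable states has average error at most $|\Theta|^{-1}\sum_{\theta\ne\theta'}\sqrt{F_{\theta\theta'}}$~\cite{BK}. Its maximal error is at most $|\Theta|$ times this bound.

\section{Proof of Lemma~\ref{lm:relation}}
\label{app:relation}
\paragraph{Case (a)} We use P\'olya's theorem~\cite[Th.~56]{HLP}: if a real homogeneous polynomial is strictly positive on the nonnegative orthant minus the origin, then its product with a large power of the sum of the variables has nonnegative coefficients.

Fix $\Lambda>0$ and choose $\xi>0$ with $4\Lambda b^2\xi^2\le1$. Treat $w,y,s,m_1,m_2$ as formal variables, with sum $\Sigma$. Let $t\eqdef(y+s)/(1+\xi)$, $z\eqdef t+m_1+m_2$, and
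\begin{align}
\Phi\eqdef z^2-\Lambda w^2+2\Lambda\big[(w+b(t-y))^2+(m_1-m_2)^2\big].
\end{align}
On the nonnegative orthant, $t-y\ge-\xi t$, so $w\le|w+b(t-y)|+b\xi t$. Hence $\Phi\ge z^2-2\Lambda b^2\xi^2t^2\ge z^2/2$. If $z=0$, only $w$ can be nonzero and $\Phi=\Lambda w^2$. By P\'olya's theorem, $\Sigma^r\Phi$ has nonnegative coefficients for some $r$.

Now substitute the given functions for $w,y,m_1,m_2$, and put $s=1+\xi-y$, so that $t=1$. The geometric series shows that $1/s\in\calP$. Both $q\eqdef s^{-r-2}\Sigma^r$ and $f\eqdef s^{-r-2}\Sigma^r\Phi$ involve only nonpositive powers of $s$, so they belong to $\calP$. The bracket in $\Phi$ has the left side of~\eqref{eq:relation} as a factor. Thus $f+\Lambda qw^2=qz^2$ on $\calK$, with $z=1+m_1+m_2\in\calP$.

Apply~\eqref{eq:telescope} with $v=\Lambda w^2$ and $v'=z^2$. For large $D$, we have $0<\mu_1(p_D)\le2D+\max\{\mu_1(f),\mu_1(q)\}\le3D$. Hence $\calK$ admits every positive rate below $\frac13\log(\Lambda w(\one)^2/z(\one)^2)$. This tends to infinity with $\Lambda$.

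\paragraph{Case (b)} We rescale so that $b=1$. Then $m_1-m_2=i(1-y)$ and $\re(1-y)\ge\xi>0$ on $\calK$. We first build a positive measure with bounded mean whose integrals of analytic functions depend only on their behavior at a distant point. Its density is the squared modulus of a reproducing kernel of a model space~\cite{Sarason}.

Fix $T>1$ and let $H$ be the rectangle $\{s+it:0<s<T+1,\ |t|<1\}$. Let $\nu_0$ be the harmonic measure on $\partial H$ seen from $1$. Then $\int s\,d\nu_0=1$. By comparison with the square centered at $1$, each horizontal side has measure at least $1/4$. Let $\psi$ map $H$ conformally onto the unit disc with $\psi(T)=0$. It extends continuously to $\partial H$. Choose $r\geq1$ such that $\beta\eqdef\psi(1)^r$ satisfies $|\beta|\le1/2$, and set
\begin{align}
d\nu\eqdef|1-\bar\beta\psi^r|^2d\nu_0,\qquad\text{so that}\qquad\tfrac14\nu_0\le\nu\le\tfrac94\nu_0 .
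\end{align}
On $\partial H$, we have $\psi^r|1-\bar\beta\psi^r|^2=(1-\bar\beta\psi^r)(\psi^r-\beta)$. The right side is analytic and vanishes at $1$. Hence $\int\psi^rG\,d\nu=0$ for every $G$ that is analytic in $H$ and continuous on its closure. Consequently, an entire function has the same $\nu$-integral as its Taylor polynomial of degree $r-1$ at $T$.

For $k\ge1$ and $\zeta=s+it\in\partial H$, let
\begin{align}
p_\zeta\eqdef\exp\big(k[s(y-1)+(1-t)m_1+(1+t)m_2]\big)\in\calP,\qquad p\eqdef\int p_\zeta\,d\nu(\zeta)\in\calP .
\end{align}
Let $a\eqdef m_1(\one)+m_2(\one)$. Then $\mu_1(p_\zeta)\le k(s+2a)$. The number $p_\zeta(\one)$ is at least one and depends only on $t$, monotonically. It is therefore largest on a horizontal side, which has $\nu$-measure at least $1/16$. It follows that $p(\one)\ge1/4$ and
\begin{align}
0<\mu_1(p)\le k\Big(2a+16\int s\,d\nu\Big)\le k(2a+36).
\end{align}
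On $\calK$, we have $p_\zeta=e^{k(m_1+m_2)}e^{-k(1-y)\zeta}$, which is entire in $\zeta$. Its $j$th derivative at $T$ has modulus at most $(2k)^je^{k(a-\xi T)}$. Hence $|p|\le C_Tk^re^{k(a-\xi T)}$ on $\calK$, with $C_T$ independent of $k$. Letting $k\to\infty$ shows that $\calK$ admits every positive rate below $(\xi T-a)/(2a+36)$. This tends to infinity with $T$.

\section{Proof of Lemma~\ref{lm:moments}}
\label{app:moments}
The proof adapts the use of Markov's inequality in~\cite{NS}, and the distribution is an analogue of the dual polynomial in~\cite{Spalek}. Markov's inequality states that a polynomial $P$ of degree $d$ satisfies $\max|P'|\le(2d^2/l)\max|P|$ on an interval of length $l$.

\paragraph{Step 1} Let $I\eqdef[0,am^2]$ and $R(x)\eqdef P(x)/(a+x)^2$, where $P$ is a complex polynomial of degree at most $m$. With $M\eqdef\max_I|R|$, we claim that
\begin{align}
\label{eq:markov}
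\max_I|R'|\le80M/a .
\end{align}
Let $T_m$ be the Chebyshev polynomial, and let $S(x)\eqdef1-T_m(1-2x/(am^2))/T_m(1+2/m^2)$. Since $T_m(1+2/m^2)\ge3$, we have $2/3\le S\le4/3$ and $|S'|\le2/(3a)$ on $I$. Since $S(-a)=0$, the product $RS^2$ is a polynomial of degree at most $3m$. Markov's inequality bounds its derivative by $32M/a$. Hence $\frac49|R'|\le(32+\frac{16}9)M/a$ on $I$, which proves~\eqref{eq:markov}.

\paragraph{Step 2} Suppose that no distribution on the integers in $I$ satisfies both the vanishing conditions and $\EE(a+J)^2\le2a^2$. The possible vectors $\big((\EE[u^JJ^j])_{j\le m},\EE(a+J)^2\big)$ form a compact convex set, which then misses the ray $\{0\}\times(-\infty,2a^2]$. Strict separation gives $\lambda\ge0$ and a polynomial $P$ of degree at most $m$ such that, with $R$ as in Step 1,
\begin{align}
\label{eq:sep}
\re\big(u^xR(x)\big)>\lambda\Big(\frac{2a^2}{(a+x)^2}-1\Big)\ge-\lambda\qquad\text{for all integers }x\in I .
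\end{align}
If $u=-1$, we may take $P$ real. Otherwise, the origin is interior to the convex hull of finitely many powers of $u$. In both cases, there are $d$ and $c>0$, depending only on $u$, with the following property. For every value $z$ of $R$, any $d$ consecutive integers include an $x$ with $\re(u^xz)\le-c|z|$.

Let $a$ be large in terms of $d$ and $c$. Apply this property to a value of modulus $M$, using integers in $I$ within distance $d$ of the point where that value is attained. By~\eqref{eq:markov} and~\eqref{eq:sep}, $-\lambda<-cM+80dM/a$, so $M\le2\lambda/c$. Next apply it to $R(0)$. For some integer $x\in[0,d]$, we get $\re(u^xR(x))\le80dM/a\le\lambda/4$. But~\eqref{eq:sep} gives $\re(u^xR(x))>\lambda/2$, a contradiction. The required distribution therefore exists, and $\EE(a+J)^2\le2a^2$ implies $\EE J^2\le a^2$.

\end{document}
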